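\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb, enumitem, mathtools, mathrsfs}
\usepackage{a4wide, lmodern, microtype, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dm}{\,\mathrm{d}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\pr}{\mathrm{pr}^+}

\numberwithin{equation}{section}
\setlist{nosep}

\title[A short proof of the Beckwith--Mono theorem]{A short proof of the Beckwith--Mono theorem on generalized Hurwitz class numbers}
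\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd and square-free $N$, Beckwith and Mono constructed a sesquiharmonic Maass form of weight $\frac12$ and level $4N$, found its Fourier expansion, and expressed its image under $\xi_{\frac12}$ through generalized Hurwitz class numbers. We give a short proof of their theorem from classical facts. Writing Kohnen's projection as an average over six cosets lets us unfold the projected Eisenstein series in one step. Its Fourier coefficients are then governed by the number of square roots modulo $4c$, and all of their Euler factors, including the one at $2$, obey a single first order recursion. The higher level analog of Zagier's Eisenstein series follows by M\"obius inversion over the level.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Hurwitz class numbers in higher levels}

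The Hurwitz class numbers $H(n)$ do not generate a modular form. In $1975$, Zagier \cite{zagier75} showed that their generating function becomes modular of weight $\frac32$ on $\Gamma_0(4)$ once one adds
\begin{align*}
\Hc^-(\tau) \coloneqq \frac{1}{8\pi\sqrt{v}} + \frac{1}{4\sqrt{\pi}} \sum_{m \geq 1} m\, \Gamma\left(-\tfrac12,4\pi m^2 v\right) q^{-m^2}, \qquad \tau = u+iv \in \Hb, \quad q \coloneqq e^{2\pi i\tau}.
\end{align*}
We denote the completed function by $\Hc$. Pei and Wang \cite{peiwang} later introduced \emph{generalized Hurwitz class numbers} $H_{\ell,N}(n)$ for odd square-free $N$ and $\ell \mid N$. These are recalled in Subsection \ref{subsec:pw}, and $H_{1,1}=H$ by the class number formula. We put
\begin{align*}
\Hs_{\ell,N}(\tau) \coloneqq \sum_{n \geq 0} H_{\ell,N}(n)q^n, \qquad P_N \coloneqq \prod_{p \mid N} \frac{1}{p+1},
\end{align*}
so that $\Hc = \Hs_{1,1}+\Hc^-$. In another direction, Duke, Imamo\={g}lu and T\'{o}th \cite{dit} obtained a preimage of $\Hc$ under the operator $\xi_{\frac12}$ of Bruinier and Funke \cite{brufu} from an Eisenstein series of weight $\frac12$.

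\subsection{The theorem of Beckwith and Mono}

Beckwith and Mono \cite{bemo} brought these two developments together. For $\re(s)>1$, consider the Eisenstein series, its projection to Kohnen's plus space, and the associated Kloosterman zeta function
\begin{align*}
\Fc_N(\tau,s) &\coloneqq \sum_{\beta \in \Gamma_\infty \backslash \Gamma_0(4N)} v^{s-\frac14}\big\vert_{\frac12}\beta, & \Fc_N^+ &\coloneqq \pr\Fc_N, \\
\Ks_N(n,s) &\coloneqq \sum_{\substack{c \geq 1 \\ N \mid c}} \frac{1+\left(\frac4c\right)}{(4c)^{2s}} S(n,4c), & S(n,4c) &\coloneqq \sum_{\substack{0 < d < 4c \\ \gcd(d,4c)=1}} \left(\frac{4c}{d}\right)\varepsilon_d\, e^{2\pi i\frac{nd}{4c}}.
\end{align*}
Here $n \equiv 0,1 \pmod 4$. In \cite{bemo}, the functions $\Fc_N^+$ and $\Ks_N(n,s)$ are called $\Fc^+_{1/2,4N}$ and $\Ks^+_{1/2,4N}(0,n;2s)$. We will see that both continue to $\re(s)>\frac12$, apart from at most a simple pole at $s=\frac34$. Let $\Gc_N(\tau)$ and $\cf_N(n)$ be the constant terms of their Laurent expansions at that point. Our goal is a simple proof of the following result, in which $\gamma$ is Euler's constant and
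\begin{align*}
\alpha(x) \coloneqq \sqrt{x}\int_0^\infty \log(1+y)\, y^{-\frac12} e^{-\pi xy} \dm y, \qquad x>0.
\end{align*}

\begin{thm}[{\cite[Theorem 1.3]{bemo}}] \label{thm:main}
The following assertions hold for every odd and square-free $N \geq 1$.
\begin{enumerate}[label={\rm (\roman*)}]
\item $\Gc_N$ is a sesquiharmonic Maass form of weight $\frac12$ on $\Gamma_0(4N)$.
\item With $n$ restricted to $n \equiv 0,1 \pmod 4$, we have
\begin{multline*}
\Gc_N(\tau) = \frac23 v^{\frac12} + \frac{P_N}{\pi}\Bigg(\sum_{m \geq 1}\left(\gamma+\log(\pi m^2)+\alpha(4m^2v)\right)q^{m^2} - \frac{\log(16v)}{2}\Bigg) \\
+ \frac23(1-i)\pi\sum_{n \geq 0}\cf_N(n)q^n + \frac23(1-i)\sqrt{\pi}\sum_{n<0}\cf_N(n)\,\Gamma\left(\tfrac12,4\pi|n|v\right)q^n.
\end{multline*}
\item $\xi_{\frac12}\Gc_N$ is a harmonic Maass form of weight $\frac32$ on $\Gamma_0(4N)$, and
\begin{align*}
-\frac14\xi_{\frac12}\Gc_N = P_N\Hc^- + \frac1N\sum_{\ell \mid N}\ell\Big(\prod_{p \mid \ell}\frac{1}{1-p}\Big)\Hs_{\ell,N}, \qquad \Delta_{\frac12}\Gc_N = -\frac{P_N}{4\pi}\theta.
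\end{align*}
\end{enumerate}
\end{thm}

The other two theorems of \cite{bemo} follow by varying the level.

\begin{cor}[{\cite[Theorems 1.1 and 1.2]{bemo}}] \label{cor:main}
Suppose in addition that $N>1$.
\begin{enumerate}[label={\rm (\roman*)}]
\item $\Hs_{1,N}+NP_N\Hc^-$ is a harmonic Maass form of weight $\frac32$ on $\Gamma_0(4N)$, and $\xi_{\frac32}$ sends it to $-\frac{NP_N}{16\pi}\theta$.
\item $\Hs_{1,1}-(NP_N)^{-1}\Hs_{1,N}$ is a holomorphic modular form of weight $\frac32$ on $\Gamma_0(4N)$. For prime $N=p$, it equals $\frac{1}{1-p}\Hs_{p,p}$.
\end{enumerate}
\end{cor}

\begin{rmks}
\
\begin{enumerate}
\item Theorem \ref{thm:main} (iii) is stated in \cite{bemo} for $N>1$. The case $N=1$ gives Zagier's theorem, which we therefore do not need to assume. Pei and Wang's result that $\Hs_{\ell,N}$ is modular for $\ell>1$ is a consequence too, see Section \ref{sec:cor}.
\item The form in Corollary \ref{cor:main} (i) turns out to be the image of $-\frac14\sum_{M \mid N}\mu(M)\Gc_M$ under $\xi_{\frac12}$.
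\end{enumerate}
\end{rmks}

\subsection{Earlier work and the idea of the proof}

The proof in \cite{bemo} expands $\Fc_N$ at three cusps and recombines the expansions by results of Kohnen \cite{kohnen}, as Jeon, Kang and Kim \cite[Section 4]{jkk} also do. It evaluates $\Ks_N$ through work of Shimura, Sturm and Maass, with separate tables of cases at $2$ and at the odd primes, and matches the outcome with tables and an identity of Pei and Wang. The sequels \cite{bemo2, mono} treat theta lifts and higher weights, and they build on this calculation. We know of no other proof of Theorem \ref{thm:main}.

We replace these steps by two observations. First, $\pr$ is an average over the six cosets of $\Gamma_0(4N)$ in a conjugate of $\Gamma_0(N)$. Hence $\Fc_N^+$ is a single Eisenstein series for the larger group, and only the expansion at $i\infty$ is needed. Second, the Euler factors $\Lambda_p(n)$ of its coefficients satisfy
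\begin{align*}
\Lambda_p(p^2n) = 1-X^2+pX^2\Lambda_p(n), \qquad X = p^{\frac12-2s},
\end{align*}
at every prime. At $s=\frac34$, the fixed point of this recursion gives the residues, and the distance to the fixed point gives the generalized class numbers. The inputs are the theta transformation law, Poisson summation, quadratic Gauss sums, Hensel's lemma, and textbook properties of $\Gamma$-functions and Dirichlet $L$-functions. No case of the theorem is assumed, not even $N=1$.

The individual ideas have precedents. Hiraga and Ikeda \cite{hiik} describe the plus space by a matrix coefficient of the Weil representation, and Su \cite{su} constructs Eisenstein series in that setting; see also \cite[\S 5]{eiza}. Lemma \ref{lem:average} is a classical version of their description. Computing Eisenstein coefficients by counting solutions of quadratic congruences is the method of \cite[\S 2]{eiza} and \cite{brku}. Lemma \ref{lem:lambda} amounts to an elementary case of Kohnen's identity \cite[Proposition 5]{kohnen}, and for $N=1$ the resulting Dirichlet series is evaluated in \cite[Proposition 3]{zagier77}; compare \cite[Lemma 4]{dit}. Finally, Lemma \ref{lem:le} is due to Le \cite{le}, who used it to reprove and extend the prime level identity in Corollary \ref{cor:main} (ii). We prove all three lemmas below.

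\subsection{Example}

Formula \eqref{eq:xiG} below gives
\begin{align*}
3\xi_{\frac12}\Gc_1 &= -12\Hc^- + 1-4q^3-6q^4-12q^7-12q^8-12q^{11}+\cdots, \\
3\xi_{\frac12}\Gc_5 &= -2\Hc^- + 1+q^3-q^4+3q^7+3q^8-2q^{11}+\cdots.
\end{align*}
Eliminating $\Hc^-$ leaves a multiple of $3\Hs_{5,5} = 1+2q^3+6q^7+6q^8+\cdots$, in agreement with the first example of \cite{bemo}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains the definitions and three short lemmas. We unfold $\Fc_N^+$ in Section \ref{sec:fourier} and evaluate $\Ks_N$ in Section \ref{sec:zeta}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Corollary \ref{cor:main} in Section \ref{sec:cor}.

\section*{Notation}
\begin{itemize}
\item $N$ is odd and square-free, $p$ is a prime (possibly $2$), and $\mu$ is the M\"obius function.
\item $w \coloneqq 2s-\frac12$, so that $s=\frac34$ corresponds to $w=1$.
\item $e(x) \coloneqq e^{2\pi ix}$, and complex powers are principal values.
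\item $\theta(\tau) \coloneqq \sum_{m \in \Z}q^{m^2}$ and $\Gamma(a,x) \coloneqq \int_x^\infty y^{a-1}e^{-y}\dm y$.
\item $\varepsilon_d$ is $1$ or $i$ according as $d \equiv 1$ or $3 \pmod 4$, and $\Gamma_\infty \coloneqq \left\{\pm\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right) \colon j \in \Z\right\}$.
\item A \emph{discriminant} is an integer $\equiv 0,1 \pmod 4$. A non-zero one is written as $tm^2$ with $m \geq 1$ and $t$ fundamental (allowing $t=1$), and $\chi_t \coloneqq \left(\frac{t}{\cdot}\right)$ is the Kronecker symbol.
\item $B$ is a positive constant that may change from line to line.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

\subsection{Non-holomorphic modular forms}

For $k \in \frac12+\Z$ and $\beta = \left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right) \in \Gamma_0(4)$, put
\begin{align*}
(f\vert_k\beta)(\tau) \coloneqq \left(\frac cd\right)\varepsilon_d^{2k}(c\tau+d)^{-k}f(\beta\tau), \qquad \xi_kf \coloneqq 2iv^k\overline{\frac{\partial f}{\partial\overline\tau}}, \qquad \Delta_k \coloneqq -\xi_{2-k}\xi_k.
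\end{align*}
Then $\theta\vert_{\frac12}\beta=\theta$ and $\xi_k(f\vert_k\beta) = (\xi_kf)\vert_{2-k}\beta$. On a single Fourier term, we have
\begin{align} \label{eq:xiterm}
\xi_k\left(a(v)q^n\right) = v^k\,\overline{a'(v)}\,e^{-4\pi nv}q^{-n}.
\end{align}
Let $f$ be smooth, invariant under $\Gamma_0(4N)$ in weight $k$, and of at most linear exponential growth at the cusps. It is a \emph{harmonic Maass form} if $\Delta_kf=0$, and a \emph{sesquiharmonic Maass form} if $\xi_k\Delta_kf=0$. We call a function \emph{moderate} if it is $O(v^B+v^{-B})$ on all of $\Hb$. Such a function grows at most polynomially at every cusp.

All special functions in Theorem \ref{thm:main} (ii) come from one integral. For $\re(s)>\frac12$, let
\begin{align*}
\phi(\tau) &\coloneqq (-2i\tau)^{-\frac12}|\tau|^{-w}v^{\frac w2}, \\
W_n(v,s) &\coloneqq \frac{\pi^{s+\frac14}(4\pi v)^{s-\frac14}}{\Gamma\left(s+\frac14\right)\Gamma\left(s-\frac14\right)}\int_{\max(0,-n)}^\infty (y+n)^{s-\frac34}y^{s-\frac54}e^{-4\pi vy}\dm y.
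\end{align*}
The function $W_n$ is holomorphic in $s$. Estimating the integral trivially (after $y \mapsto y-n$ if $n<0$) shows that, for $n \in \Z$ and locally uniformly in $s$,
\begin{align} \label{eq:Wbound}
W_n(v,s)q^n \ll (1+|n|)^B\left(v^B+v^{-B}\right)e^{-2\pi|n|v}.
\end{align}

\begin{lemma} \label{lem:W}
\
\begin{enumerate}[label={\rm (\roman*)}]
\item If $\re(s)>1$, then $\sum_{j \in \Z}\phi(\tau+j) = \sum_{n \in \Z}W_n(v,s)q^n$.
\item If $n<0$, then $W_n(v,\frac34) = \sqrt\pi\,\Gamma(\frac12,4\pi|n|v)$. If $n \geq 0$, then $W_n(v,\frac34)=\pi$ and
\begin{align*}
\frac1\pi\frac{\partial W_n}{\partial s}\left(v,\tfrac34\right) = \begin{cases} \gamma+\log(\pi n)+\alpha(4nv) & \text{if } n>0, \\ -\log(16v) & \text{if } n=0. \end{cases}
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\phi(\tau) = 2^{-\frac12}v^{s-\frac14}(-i\tau)^{-s-\frac14}(i\overline\tau)^{-s+\frac14}$ and insert Euler's integrals
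\begin{align*}
(-i\tau)^{-a} = \frac{(2\pi)^a}{\Gamma(a)}\int_0^\infty x^{a-1}e(x\tau)\dm x, \qquad (i\overline\tau)^{-b} = \frac{(2\pi)^b}{\Gamma(b)}\int_0^\infty y^{b-1}e(-y\overline\tau)\dm y.
\end{align*}
Substituting $x=y+n$ gives $\phi(\tau) = \int_\R W_n(v,s)e(n\tau)\dm n$. Now apply Poisson summation.

(ii) The case $n<0$ is immediate. For $n \geq 0$, the function $W_n$ is $\pi^{s+\frac14}/\Gamma(s+\frac14)$ times the integral of $(y+n)^{s-\frac34}$ against a measure whose total mass is $1$ for every $s$. So $W_n(v,\frac34)=\pi$, and the variation of the measure does not contribute to the derivative at $s=\frac34$. Thus
\begin{align*}
\frac1\pi\frac{\partial W_n}{\partial s}\left(v,\tfrac34\right) = \log\pi+\gamma+2\sqrt v\int_0^\infty\log(y+n)\,y^{-\frac12}e^{-4\pi vy}\dm y.
\end{align*}
If $n>0$, the last term is $\log n+\alpha(4nv)$, by $y \mapsto ny$. If $n=0$, it is $\frac{\Gamma'}{\Gamma}(\frac12)-\log(4\pi v) = -\gamma-\log(16\pi v)$.
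\end{proof}

\subsection{Work of Kohnen}

We abbreviate $\vert_{\frac12}$ to $\vert$. In weight $\frac12$ and level $4N$, Kohnen's projection \cite[p.\ 250]{kohnen} is defined by
\begin{align} \label{eq:prdef}
\pr f \coloneqq \frac13f+\frac{1-i}{6}\sum_{j=0}^3 f\left(\tau+\tfrac14\right)\Big\vert R_j, \qquad R_j \coloneqq \begin{pmatrix}1&0\\4Nj&1\end{pmatrix}.
\end{align}
To interpret this formula, we enlarge $\Gamma_0(4N)$ to the group
\begin{align*}
K_N \coloneqq \left\{\kappa = \begin{pmatrix}a&b/4\\4c&d\end{pmatrix} \colon \begin{pmatrix}a&b\\c&d\end{pmatrix} \in \Gamma_0(N)\right\}, \qquad (f\Vert\kappa)(\tau) \coloneqq (4c\tau+d)^{-\frac12}f(\kappa\tau).
\end{align*}
Up to constant factors of modulus $1$ that do not depend on $f$, the operation $\Vert$ is a group action and agrees with $\vert$ on $\Gamma_0(4N)$. The group $K_1 \supseteq K_N$ is generated by $T = \left(\begin{smallmatrix}1&1/4\\0&1\end{smallmatrix}\right)$ and $J = \left(\begin{smallmatrix}0&-1/4\\4&0\end{smallmatrix}\right)$. Split $\theta=\theta_0+\theta_1$, where $\theta_j$ is the sum of $q^{m^2}$ over $m \equiv j \pmod 2$. From $\theta_0(\tau)=\theta(4\tau)$ and $\theta(-\frac{1}{4\tau}) = \sqrt{-2i\tau}\,\theta(\tau)$, we get
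\begin{align*}
\theta_j\Vert T = i^j\theta_j, \qquad \theta_j\Vert J = (2i)^{-\frac12}\left(\theta_0+(-1)^j\theta_1\right).
\end{align*}
Hence every $\kappa \in K_N$ acts unitarily on $\C\theta_0\oplus\C\theta_1$, for the inner product (antilinear in the second variable) that makes $\theta_0,\theta_1$ orthonormal. For any function $f$ on $\Hb$, set
\begin{align*}
f\star\kappa \coloneqq \langle\theta,\theta\Vert\kappa\rangle\, f\Vert\kappa.
\end{align*}
The constants of modulus $1$ cancel in this product. Since $\vert\beta$ is unitary and fixes $\theta$, it follows that
\begin{align} \label{eq:star}
f\star(\beta\kappa) = (f\vert\beta)\star\kappa, \qquad f\star(\kappa\beta) = (f\star\kappa)\vert\beta, \qquad \beta \in \Gamma_0(4N).
\end{align}

\begin{lemma} \label{lem:average}
If $f\vert\beta=f$ for all $\beta \in \Gamma_0(4N)$, then
\begin{align*}
\pr f = \frac16\sum_{\kappa \in \Gamma_0(4N)\backslash K_N}f\star\kappa.
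\end{align*}
\end{lemma}

\begin{proof}
The subgroup $\Gamma_0(4N)$ is cut out by $4 \mid b$, so its cosets are classified by the point $(a:b)$ of $\mathbb{P}^1(\Z/4\Z)$. As $N$ is odd, the matrices $1$, $T^2$ and $TR_j$ give all six points $(1:0)$, $(1:2)$ and $(1+Nj:1)$. We have $f\star1=2f$, $f\star T^2=0$ and $f\star T=(1-i)f(\tau+\frac14)$. By \eqref{eq:star}, the average is \eqref{eq:prdef}.
\end{proof}

\subsection{Work of Pei and Wang} \label{subsec:pw}

We follow the conventions of \cite{bemo}. For a negative discriminant $n=tm^2$, let
\begin{align*}
H_{\ell,N}(|n|) \coloneqq L(0,\chi_t)\prod_{p \mid \ell}\left(1-\chi_t(p)\right)\prod_{p \mid \frac N\ell}\frac{1-\chi_t(p)p^{-1}}{1-p^{-2}}\sum_{\substack{a \mid m \\ \gcd(a,N)=1}}\mu(a)\chi_t(a)\sigma_{\ell,N}\left(\frac ma\right),
\end{align*}
where $\sigma_{\ell,N}(r)$ is the sum of the divisors $d$ of $r$ with $\gcd(d,\ell) = \gcd(\frac rd,\frac N\ell)=1$. Moreover, $H_{N,N}(0) \coloneqq -\frac1{12}\prod_{p \mid N}(1-p)$, and all remaining values of $H_{\ell,N}$ are $0$. If $p^\nu$ is the exact power of $p$ dividing $m$, we write, as Le does,
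\begin{align*}
A_p \coloneqq p^\nu\,\frac{1-\chi_t(p)p^{-1}}{1-p^{-2}}, \qquad C_p \coloneqq 1-\chi_t(p), \qquad D_p \coloneqq p^\nu+C_p\frac{p^\nu-1}{p-1}.
\end{align*}

\begin{lemma}[{\cite[Lemma 3.1, Proposition 3.3]{le}}] \label{lem:le}
We have
\begin{align*}
H_{\ell,N}(|n|) = L(0,\chi_t)\prod_{p \mid \ell}C_p\prod_{p \mid \frac N\ell}A_p\prod_{p \nmid N}D_p, \qquad D_p = \frac{p+1}{p}A_p+\frac{C_p}{1-p}.
\end{align*}
\end{lemma}

\begin{proof}
The sum over $a$ is multiplicative in $m$. At $m=p^\nu$ it equals $1$, $p^\nu$ or $D_p$, according as $p \mid \ell$, $p \mid \frac N\ell$ or $p \nmid N$. The second identity holds because $\frac{p+1}{p}A_p = p^\nu\big(1+\frac{C_p}{p-1}\big)$.
\end{proof}

\section{The Fourier expansion of the projected Eisenstein series} \label{sec:fourier}

For $x \in \Q$, let $g(x)$ be the mean value of the periodic sequence $(e(b^2x))_{b \in \Z}$. Splitting the theta series into residue classes gives Riemann sums for a Gaussian integral, whence
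\begin{align} \label{eq:thetacusp}
\lim_{v \to 0^+}\sqrt{2v}\,\theta(x+iv) = g(x).
\end{align}
For $n \in \Z$ and $c \geq 1$, define
\begin{align*}
\lambda_n(c) \coloneqq \frac12\sum_{\substack{d \bmod 4c \\ \gcd(c,d)=1}}g\left(-\frac{d}{4c}\right)e\left(\frac{nd}{4c}\right), \qquad \rho_n(c) \coloneqq \#\left\{b \bmod 2c \colon b^2 \equiv n \bmod 4c\right\}.
\end{align*}

\begin{lemma} \label{lem:lambda}
\
\begin{enumerate}[label={\rm (\roman*)}]
\item We have $\sum_{c' \mid c}\lambda_n(c') = \rho_n(c)$. In particular, $\lambda_n=0$ unless $n$ is a discriminant.
\item If $n$ is a discriminant, then $(1+i)\sqrt{4c}\,\lambda_n(c) = \left(1+\left(\frac4c\right)\right)S(n,4c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Summing over $c' \mid c$ removes the condition $\gcd(c,d)=1$. What remains is
\begin{align*}
\frac{1}{8c}\sum_{b,d \bmod 4c}e\left(\frac{(n-b^2)d}{4c}\right) = \rho_n(c).
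\end{align*}

(ii) For $d>0$ coprime to $4c$, Gauss' evaluation reads $\sqrt{4c}\,g(-\frac{d}{4c}) = (1-i)\left(\frac{4c}{d}\right)\varepsilon_d$. So the odd $d$ contribute $S(n,4c)$ to the left side, which settles the case of even $c$. If $c$ is odd, write $d=4r+cj$ with $r \in (\Z/c\Z)^\times$ and $j \in \Z/4\Z$. By the Chinese remainder theorem, the summand in $\lambda_n(c)$ is
\begin{align*}
g\left(-\frac rc\right)e\left(\frac{nr}{c}\right)\cdot\frac{(1+i^{-j})\,i^{nj}}{2}.
\end{align*}
As $n \equiv 0,1 \pmod 4$, the last fraction sums to $1$ over the even $j$ and to $1$ over the odd $j$. Hence the even $d$ contribute as much as the odd ones.
\end{proof}

The next expansion is equivalent to the weight $\frac12$ case of \cite[Proposition 2.5]{bemo}.

\begin{prop} \label{prop:fourier}
For $\re(s)>1$, we have
\begin{align*}
\Fc_N^+(\tau,s) = \frac23v^{s-\frac14}+\frac23(1-i)\sum_{n \equiv 0,1 \bmod 4}\Ks_N(n,s)W_n(v,s)q^n.
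\end{align*}
\end{prop}

\begin{proof}
All series below converge absolutely. We unfold by Lemma \ref{lem:average} and \eqref{eq:star}. Since $\Gamma_\infty = \pm\langle T^4\rangle$ and $\sum_{j=0}^3\theta\Vert T^j=4\theta_0$, we obtain
\begin{align*}
\Fc_N^+ = \frac16\sum_{\kappa \in \Gamma_\infty\backslash K_N}v^{\frac w2}\star\kappa = \frac23\sum_{\kappa \in \pm\langle T\rangle\backslash K_N}\langle\theta,\theta_0\Vert\kappa\rangle\, v^{\frac w2}\Vert\kappa.
\end{align*}
The trivial coset gives $\frac23v^{\frac w2}$. The other cosets correspond to the coprime pairs $(c,d)$ with $c>0$ and $N \mid c$. For these, unitarity yields
\begin{align*}
(4c\tau+d)^{\frac12}\theta(\tau) = \langle\theta,\theta_0\Vert\kappa\rangle\,\theta_0(\kappa\tau)+\langle\theta,\theta_1\Vert\kappa\rangle\,\theta_1(\kappa\tau).
\end{align*}
Put $\tau=-\frac{d}{4c}+iv$ and let $v \to 0^+$. Then $\kappa\tau \to i\infty$, where $\theta_0 \to 1$ and $\theta_1 \to 0$. By \eqref{eq:thetacusp}, this shows that $\langle\theta,\theta_0\Vert\kappa\rangle = \sqrt{2ic}\,g(-\frac{d}{4c})$. Therefore,
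\begin{align*}
\frac32\Fc_N^+(\tau,s)-v^{\frac w2} = \sum_{\substack{c \geq 1 \\ N \mid c}}\sum_{\substack{d \in \Z \\ \gcd(c,d)=1}}\frac{g\left(-\frac{d}{4c}\right)}{(4c)^w}\,\phi\left(\tau+\frac{d}{4c}\right) = \sum_{n \in \Z}\sum_{\substack{c \geq 1 \\ N \mid c}}\frac{2\lambda_n(c)}{(4c)^w}W_n(v,s)q^n,
\end{align*}
where we applied Lemma \ref{lem:W} (i) to each class of $d$ modulo $4c$. Lemma \ref{lem:lambda} finishes the proof.
\end{proof}

\section{The plus space Kloosterman zeta function} \label{sec:zeta}

\subsection{A recursion for the Euler factors}

Let $n$ be a discriminant. The substitution $b=2y+n$ shows that $\rho_n(c)$ counts the roots modulo $c$ of $y^2+ny+\frac{n^2-n}{4}$, an integral polynomial of discriminant $n$. Thus $\rho_n$ is multiplicative, and so is $\lambda_n$ by Lemma \ref{lem:lambda} (i). With $X \coloneqq p^{-w}$, put
\begin{align*}
\Lambda_p(n) \coloneqq \sum_{j \geq 0}\lambda_n(p^j)X^j = (1-X)\sum_{j \geq 0}\rho_n(p^j)X^j.
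\end{align*}
Since $N$ is square-free, Lemma \ref{lem:lambda} (ii) gives, for $\re(s)>1$,
\begin{align} \label{eq:euler}
\Ks_N(n,s) = \frac{1+i}{4^w}\prod_{p \nmid N}\Lambda_p(n)\prod_{p \mid N}\left(\Lambda_p(n)-1\right).
\end{align}

\begin{lemma} \label{lem:recursion}
Let $p$ be any prime.
\begin{enumerate}[label={\rm (\roman*)}]
\item If $n=tm^2 \neq 0$ and $p \nmid m$, then $\Lambda_p(n) = (1-X^2)/(1-\chi_t(p)X)$.
\item For every discriminant $n$, we have $\Lambda_p(p^2n) = 1-X^2+pX^2\Lambda_p(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Our polynomial has $1+\chi_t(p)$ roots modulo $p$. If $p \nmid t$, they are simple, so $\rho_n(p^j)=1+\chi_t(p)$ for all $j \geq 1$ by Hensel's lemma. If $p \mid t$, then $\rho_n(p^j)=0$ for $j \geq 2$, because $b^2 \equiv n \pmod{4p^2}$ would make $n/p^2$ a discriminant. In both cases, $\sum_j\rho_n(p^j)X^j = (1+X)/(1-\chi_t(p)X)$.

(ii) For $j \geq 1$, every solution of $b^2 \equiv p^2n \pmod{4p^j}$ has the form $b=pb'$, with $b'$ taken modulo $2p^{j-1}$. If $j=1$, the congruence says that $b' \equiv n \pmod 2$, so $\rho_{p^2n}(p)=1$. If $j \geq 2$, it says that $b'^2 \equiv n \pmod{4p^{j-2}}$, so $\rho_{p^2n}(p^j) = p\,\rho_n(p^{j-2})$. Now sum over $j$ and multiply by $1-X$.
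\end{proof}

\subsection{The behavior at \texorpdfstring{$s=\frac34$}{s=3/4}}

For a negative discriminant $n=tm^2$, we set
\begin{align} \label{eq:hdef}
h_N(n) \coloneqq L(0,\chi_t)\prod_{p \nmid N}D_p\prod_{p \mid N}(D_p-A_p).
\end{align}

\begin{prop} \label{prop:zeta}
Let $n$ be a discriminant.
\begin{enumerate}[label={\rm (\roman*)}]
\item The function $(s-\frac34)\Ks_N(n,s)$ extends holomorphically to $\re(s)>\frac12$, where it is $O((1+|n|)^B)$ locally uniformly in $s$.
\item The residue of $\frac23(1-i)\Ks_N(n,s)$ at $s=\frac34$ is $\frac{P_N}{\pi^2}$ if $n$ is a positive square, $\frac{P_N}{2\pi^2}$ if $n=0$, and $0$ otherwise.
\item If $n<0$, then $\frac23(1-i)\cf_N(n) = \frac{2}{\pi}|n|^{-\frac12}h_N(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Taking $n=0$ in the recursion gives $\Lambda_p(0) = (1-X^2)/(1-pX^2)$. Together with Lemma \ref{lem:recursion} (i), this turns \eqref{eq:euler} into
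\begin{align} \label{eq:closed}
\begin{split}
\Ks_N(0,s) &= \frac{1+i}{4^w}\,\frac{\zeta(2w-1)}{\zeta(2w)}\prod_{p \mid N}\frac{p-1}{p^{2w}-1}, \\
\Ks_N(tm^2,s) &= \frac{1+i}{4^w}\,\frac{L(w,\chi_t)}{\zeta(2w)}\prod_{p \mid Nm}\frac{\Lambda_p(tm^2)-\delta_p}{\Lambda_p(t)},
\end{split}
\end{align}
where $\delta_p=1$ if $p \mid N$ and $\delta_p=0$ otherwise.

(i) On a compact subset of $\re(w)>\frac12$, the numbers $|X|$ and $|pX^2|$ stay below a constant less than $1$. By Lemma \ref{lem:recursion}, the factors of the last product are then holomorphic and bounded independently of $p$ and $n$, so the product is $O((Nm)^B)$. For $t \neq 1$, partial summation gives $L(w,\chi_t) = O(|t|)$. The only poles are those of $\zeta(2w-1)$ and $L(w,\chi_1)=\zeta(w)$ at $w=1$.

(ii) At $w=1$, the recursion takes the form
\begin{align} \label{eq:fixed}
\Lambda_p(p^2n)-\frac{p+1}{p} = \frac1p\left(\Lambda_p(n)-\frac{p+1}{p}\right).
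\end{align}
For $t=1$, the initial value in Lemma \ref{lem:recursion} (i) is the fixed point $\frac{p+1}{p}$, so $\Lambda_p(m^2)=\frac{p+1}{p}$ for all $m$. Hence, for square $n \geq 0$, the finite products in \eqref{eq:closed} equal $P_N$ at $w=1$. As functions of $s$, $\zeta(w)$ and $\zeta(2w-1)$ have residues $\frac12$ and $\frac14$. The claim follows from $\zeta(2)=\frac{\pi^2}{6}$.

(iii) At $w=1$, we have $\Lambda_p(t)=p^\nu/A_p$, and we claim that $\Lambda_p(n)=D_p/A_p$. For $\nu=0$, this is Lemma \ref{lem:recursion} (i). By Lemma \ref{lem:le}, the difference $\frac{D_p}{A_p}-\frac{p+1}{p} = \frac{C_p}{(1-p)A_p}$ is divided by $p$ when $\nu$ increases by one. So the claim follows from \eqref{eq:fixed} by induction. Consequently, \eqref{eq:closed} gives
\begin{align*}
\cf_N(n) = \Ks_N\left(n,\tfrac34\right) = \frac{1+i}{4}\,\frac{L(1,\chi_t)}{m\,\zeta(2)}\prod_{p \mid Nm}(D_p-\delta_pA_p).
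\end{align*}
We conclude by noting that $D_p=1$ for $p \nmid m$, and that $L(1,\chi_t) = \pi|t|^{-\frac12}L(0,\chi_t)$ by the functional equation.
\end{proof}

\begin{rmk}
For square $n$, the constant term $\cf_N(n)$ is written out in \cite[Subsection 3.4]{bemo} by the product rule, after factoring $\Ks_N(n,s)$ into the zeta quotient of \eqref{eq:closed}, without its Euler factors at $2N$, and a function $\mathfrak{f}(n,2s)$. That factorization is a regrouping of \eqref{eq:euler}, so those formulas follow as well. Indeed, by Lemma \ref{lem:lambda} (ii) and Gauss' evaluation of $g(-r/p^j)$, the factors of $\mathfrak{f}$ at $2$ and at $p \mid N$ agree term by term with $(1+i)4^{-w}\Lambda_2(n)$ and $\Lambda_p(n)-1$. If $n=m^2>0$, the factor of $\mathfrak{f}$ at $p \nmid 2N$ is $\sum_{j=0}^{\nu}(pX^2)^j-X\sum_{j=0}^{\nu-1}(pX^2)^j$, which is $\Lambda_p(n)/\Lambda_p(1)$ by Lemma \ref{lem:recursion}.
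\end{rmk}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Multiply the expansion in Proposition \ref{prop:fourier} by $s-\frac34$. By \eqref{eq:Wbound} and Proposition \ref{prop:zeta} (i), the resulting series converges locally uniformly for $\re(s)>\frac12$. Its sum is holomorphic in $s$, and it is moderate locally uniformly in $s$. It remains invariant under $\Gamma_0(4N)$ by the identity theorem. Cauchy's formula on a small circle around $s=\frac34$ now shows that $\Gc_N$ is invariant and moderate, that $\cf_N(n) = O((1+|n|)^B)$, and that we may take constant terms termwise. The term $\frac23v^{s-\frac14}$ gives $\frac23v^{\frac12}$, and the term of index $n$ gives
\begin{align*}
\frac23(1-i)\left(\cf_N(n)W_n\left(v,\tfrac34\right)+\frac{\partial W_n}{\partial s}\left(v,\tfrac34\right)\operatorname*{Res}_{s=3/4}\Ks_N(n,s)\right)q^n.
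\end{align*}
Inserting Lemma \ref{lem:W} (ii) and Proposition \ref{prop:zeta} (ii) yields the stated expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (iii)]
As the $\cf_N(n)$ grow at most polynomially, we may differentiate the expansion in (ii) termwise. Writing $\alpha(\frac x\pi) = \pi^{-\frac12}\int_0^\infty\log(1+\frac yx)y^{-\frac12}e^{-y}\dm y$, we find
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}x}\alpha\left(\frac x\pi\right) = -\frac{1}{x\sqrt\pi}\int_0^\infty\frac{y^{\frac12}e^{-y}}{x+y}\dm y = -\frac{e^x}{2\sqrt x}\,\Gamma\left(-\tfrac12,x\right).
\end{align*}
Here we used $\Gamma(a,x) = \frac{x^ae^{-x}}{\Gamma(1-a)}\int_0^\infty\frac{y^{-a}e^{-y}}{x+y}\dm y$ for $a<1$, see \cite[8.6.4]{nist}. For $m \geq 1$ and $n<0$, equation \eqref{eq:xiterm} therefore gives
\begin{align*}
\xi_{\frac12}v^{\frac12} &= \tfrac12, & \xi_{\frac12}\left(\alpha(4m^2v)q^{m^2}\right) &= -\sqrt\pi\,m\,\Gamma\left(-\tfrac12,4\pi m^2v\right)q^{-m^2}, \\
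\xi_{\frac12}\log(16v) &= v^{-\frac12}, & \xi_{\frac12}\left(\Gamma\left(\tfrac12,4\pi|n|v\right)q^n\right) &= -2\sqrt{\pi|n|}\,q^{|n|}.
\end{align*}
Combining this with Proposition \ref{prop:zeta} (iii), we arrive at
\begin{align} \label{eq:xiG}
-\frac14\xi_{\frac12}\Gc_N = P_N\Hc^--\frac1{12}+\sum_{\substack{n<0 \\ n \equiv 0,1 \bmod 4}}h_N(n)q^{|n|}.
\end{align}
By Lemma \ref{lem:le}, we have $D_p-A_p = \frac1p\big(A_p+\frac{p}{1-p}C_p\big)$. Multiplying out the last product in \eqref{eq:hdef} thus gives
\begin{align*}
h_N(n) = \frac1N\sum_{\ell \mid N}\ell\Big(\prod_{p \mid \ell}\frac1{1-p}\Big)H_{\ell,N}(|n|).
\end{align*}
At $n=0$, only $\ell=N$ contributes to the right side, with the value $-\frac1{12}$. This proves the first identity in (iii).

Another application of \eqref{eq:xiterm} shows that $\xi_{\frac32}\Hc^- = -\frac{1}{16\pi}\theta$. Hence $\Delta_{\frac12}\Gc_N = 4P_N\xi_{\frac32}\Hc^- = -\frac{P_N}{4\pi}\theta$. Since $\theta$ is holomorphic, $\xi_{\frac12}\Delta_{\frac12}\Gc_N = \Delta_{\frac32}\xi_{\frac12}\Gc_N$ vanishes. We saw above that $\Gc_N$ is invariant and moderate. Its image $\xi_{\frac12}\Gc_N$ is then invariant in weight $\frac32$, and it is moderate by \eqref{eq:xiG}. This proves (i) and the rest of (iii).
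\end{proof}

\section{Proof of Corollary \ref{cor:main}} \label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) For each $M \mid N$, the function $\xi_{\frac12}\Gc_M$ is a moderate harmonic Maass form on $\Gamma_0(4N)$. Since $N>1$, we have
\begin{align*}
\sum_{M \mid N}\mu(M)=0, \qquad \sum_{M \mid N}\mu(M)P_M=NP_N, \qquad \sum_{M \mid N}\mu(M)h_M(n) = H_{1,N}(|n|),
\end{align*}
where the last identity follows from \eqref{eq:hdef}, Lemma \ref{lem:le} and $D_p-(D_p-A_p)=A_p$. So \eqref{eq:xiG} yields
\begin{align*}
\Hs_{1,N}+NP_N\Hc^- = -\frac14\sum_{M \mid N}\mu(M)\,\xi_{\frac12}\Gc_M.
\end{align*}
The image under $\xi_{\frac32}$ is read off from $\xi_{\frac32}\Hc^- = -\frac{1}{16\pi}\theta$.

(ii) Subtract $(NP_N)^{-1}$ times the form in (i) from $\Hs_{1,1}+\Hc^- = -\frac14\xi_{\frac12}\Gc_1$. The difference is holomorphic, invariant and moderate, so it is a modular form. If $N=p$, its constant term is $-\frac1{12} = \frac{1}{1-p}H_{p,p}(0)$, and its other coefficients agree with those of $\frac{1}{1-p}\Hs_{p,p}$ by Lemma \ref{lem:le}.
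\end{proof}

\begin{rmk}
The same argument applies to $\Hs_{\ell,N}$ with $\ell>1$. At the primes $p \mid \ell$, one uses $C_p = \frac{1-p}{p}\big((p+1)(D_p-A_p)-D_p\big)$ in place of $A_p=D_p-(D_p-A_p)$. In the resulting combination of the forms $-\frac14\xi_{\frac12}\Gc_M$, such a prime contributes the factor $1-p$ to the constant term and the factor $0$ to the coefficient of $\Hc^-$. The combination is therefore $\Hs_{\ell,N}$, which recovers its modularity from \cite{peiwang}.
\end{rmk}

\end{document}
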